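\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\boldsymbol{\tau}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Global solutions of the rough Burgers equation\\ in the whole subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}
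\maketitle

\begin{abstract}
We solve the system $\partial_t u+(-\Delta)^\sigma u=G(u)\nabla u+B(u)+\xi$ on the $d$-dimensional torus, driven by space-time white noise, globally in time and for every $\sigma>d/2$. In dimension one this replaces the condition $\sigma>5/6$ of Gubinelli, Imkeller and Perkowski by the optimal condition $\sigma>1/2$. For general $G$, a counterterm is needed exactly when $d=1$ and $\sigma\le3/4$. No gradient structure is assumed, $B$ may grow linearly, and $G$ may grow like $(\log|u|)^{1-1/(2\sigma)}$. For $d=1$ and $\sigma\le1$ we show that this exponent cannot be increased.
\end{abstract}

\section{Introduction}

This paper is concerned with the Burgers type system
\begin{equation}\label{eq:main}
Lu=G(u)\nabla u+B(u)+\xi,\qquad u(0)=u_0,\qquad L=\partial_t+(-\Delta)^\sigma .
\end{equation}
The unknown is $u\colon\R_+\times\T^d\to\R^n$, the noise $\xi$ is an $\R^n$-valued space-time white noise, and $G(u)\nabla u=\sum_{i=1}^dG_i(u)\partial_iu$ with matrix-valued $G_i$. Two exponents govern the problem:
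\[
H=\sigma-\frac d2,\qquad\theta=1-\frac1{2\sigma}.
\]
The solution of the linear equation has spatial regularity just below $H$. For $H\le1/2$ the product $G(u)\nabla u$ has no classical meaning, and for a general $G$ it is not a total derivative. For $H\le0$ even the linear solution fails to be a function. So the natural range for \eqref{eq:main} is $\sigma>d/2$.

Gubinelli, Imkeller and Perkowski \cite[Theorem~4.1 and Corollary~4.7]{GIP} constructed global solutions for $d=1$, $\sigma>5/6$, $G\in C^3_b$ and $B=0$. They noted that their proof works in any dimension if $H>1/3$. We cover all $H>0$.

Our coefficients are smooth and satisfy, for some $\gamma\ge0$ and all $k\ge0$,
\begin{equation}\label{eq:growth}
|\D^kG(a)|\lesssim_k\big(\log(2+|a|)\big)^\gamma,\qquad|\D^kB(a)|\lesssim_k1+|a|.
\end{equation}
Let $\psi$ be a real Schwartz function on $\R^d$ with integral one. For $\eps\in(0,1]$ let $\psi^\eps$ be the periodization of $\eps^{-d}\psi(\cdot/\eps)$, and put $\xi^\eps=\psi^\eps*\xi$. We consider
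\begin{equation}\label{eq:reg}
Lu^\eps=G(u^\eps)\nabla u^\eps+B(u^\eps)-C_\eps(u^\eps)+\xi^\eps,\qquad u^\eps(0)=u_0 .
\end{equation}
The counterterm is a finite sum $C_\eps=\sum_\tau c^\tau_\eps\Upsilon^\tau$. The functions $\Upsilon^\tau$, defined in Section~\ref{sec:trees}, are polynomials in $G$ and its derivatives. The constants $c^\tau_\eps$, defined in \eqref{eq:bphz}, do not depend on $G$, $B$, $u_0$ or the time horizon.

\begin{theorem}\label{thm:main}
Let $d,n\ge1$, $\sigma>d/2$ and $T>0$, and assume \eqref{eq:growth} with $\gamma=\theta$.
\begin{enumerate}[i.]
\item For every $u_0\in L^\infty$, equation \eqref{eq:reg} has a unique global solution. There is a process $u$, which does not depend on $\psi$, such that
\[
\sup_{t\le T}\|u^\eps(t)-u(t)\|_\beta\to0\quad\text{in probability, for all }\beta<H.
\]
For a suitable version, almost surely the map $L^\infty(\T^d)\ni u_0\mapsto u\in L^\infty([0,T]\times\T^d)$ is Lipschitz on bounded sets.
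\item There are a constant $C$ and random variables $Z_\eps\ge1$ with $\sup_\eps\E[Z_\eps^p]<\infty$ for all $p$, such that for all $u_0$ and $t\le T$
\[
\|u^\eps(t)\|_{L^\infty}\le(1+\|u_0\|_{L^\infty}+Z_\eps)^{Ce^{Ct}}.
\]
If \eqref{eq:growth} holds with $\gamma=0$, then $\|u^\eps(t)\|_{L^\infty}\le Ce^{Ct}(\|u_0\|_{L^\infty}+Z_\eps^C)$.
\item If $d\ge2$ or $\sigma>3/4$, then $C_\eps=0$.
\end{enumerate}
\end{theorem}

By iii., our solution agrees with that of \cite{GIP} whenever both are defined. The thresholds $3/4$ and $\theta$ are sharp in the following sense.

\begin{theorem}\label{thm:sharp}
Let $d=1$.
\begin{enumerate}[i.]
\item Let $1/2<\sigma\le3/4$. There is $G\in C^\infty_b$ with $n=3$ such that, if the counterterm is omitted from \eqref{eq:reg} and $B=0$, $u_0=0$, the variables $\int_\T u^\eps(1,x)\dd x$ are not tight along any sequence $\eps\to0$.
\item Let $1/2<\sigma\le1$ and $\gamma>\theta$. There are $G,B$ with $n=10$ satisfying \eqref{eq:growth} such that, for every $T>0$ and a suitable constant $u_0$,
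\[
\limsup_{\eps\to0}\P\big(u^\eps\text{ exists and }|u^\eps|\le R\text{ on }[0,T]\times\T\big)\le\tfrac12\qquad\text{for all }R>0 .
\]
\end{enumerate}
\end{theorem}

As $\sigma\downarrow1/2$ in dimension one, the expansion that defines the nonlinearity becomes arbitrarily long, and the usual estimates of its remainder are superlinear in $u$. For a general system there is no maximum principle or energy identity to compensate. We use the following observation instead. A solution of size $R$ should oscillate by at most one over distances $\mu\simeq1/R$. Below this scale the equation is perturbative. We prove that the renormalized nonlinearity, averaged at scale $\mu$, is then $O(1/\mu)$, just as $G(u)\nabla u$ would be for a smooth function (Lemma~\ref{lem:local}). This bound is linear in $R$, whatever the length of the expansion.

Two limitations should be mentioned. We use finitely many derivatives of $G$, but more than the three which suffice in \cite{GIP} for $\sigma>5/6$. Also, $u$ is characterized as the limit of \eqref{eq:reg}, as in \cite[Corollary~4.7]{GIP}; we do not develop an intrinsic notion of solution.

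\paragraph{Relevant literature.}
For $d=\sigma=1$, equation \eqref{eq:main} was solved by Hairer \cite{Hai11} with rough paths in the space variable, and multiplicative noise was treated in \cite{HW}. Rough paths of higher order are used for that operator in \cite{LG}. Friz, Gess, Gulisashvili and Riedel \cite{FGGR} constructed the spatial rough path above the fractional linear equation for $\sigma>3/4$. This corresponds to the threshold $H>1/4$ for the L\'evy area of fractional Brownian motion, and we pass it by averaging in time as well as in space. Variants of \eqref{eq:main} with a fractional time derivative are studied in \cite{KM,ZY}. The scalar Burgers equation with quadratic flux is a different problem; see \cite{Ji} for recent work on its fractional version. We know of no earlier global result for the system \eqref{eq:main} with $d=1$ and $\sigma\le5/6$, and of no local one with $\sigma\le3/4$.

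\paragraph{Alternative approaches.}
The general results on regularity structures \cite{Hai14} are local in time and assume a Green function that is smooth away from the origin, which fails for non-integer $\sigma$. Our small scale analysis follows the flow equation method of Duch \cite{Duc}, which builds on \cite{Pol,Kup} and gives local solutions for fractional equations with polynomial nonlinearities. The decomposition of the kernel, the induction on cumulants and the reduction to local parts in Section~\ref{sec:noise} are his ideas. Chandra and Ferdinand \cite{CF} introduced non-local elementary differentials into the method and obtained local solutions of scalar non-polynomial equations with $\sigma=1$. The truncated flow with a remainder comes from \cite{DGR}, and trees that record the order of the scales go back to \cite{GN}. Choosing a scale according to the size of the solution is an idea from \cite{MW,CMW,CFW}, where it is combined with a maximum principle. None of these results applies to \eqref{eq:main} as stated, so we prove what we need.

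\paragraph{Plan of the paper.}
Section~\ref{sec:calculus} sets up the expansion and two estimates for it. Section~\ref{sec:pathwise} contains the deterministic analysis, including the global bounds. In Section~\ref{sec:noise} we construct the stochastic data and deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:examples}. Appendix~\ref{app} collects classical facts.

\paragraph{Notation and conventions.}
We write $\T=\R/2\pi\Z$, and $\|\cdot\|_\beta$ is the norm of $\CC^\beta=B^\beta_{\infty,\infty}(\T^d)$. The semigroup $P_t=e^{-t(-\Delta)^\sigma}$ has kernel $p_t$. Space-time points are $z=(t,x)$, with metric $|z|=|t|^{1/(2\sigma)}+|x|$ and scaling dimension $d_*=d+2\sigma$. The H\"older space $C^\delta$ refers to this metric. A multi-index $k=(k_0,\dots,k_d)$ has degree $|k|=2\sigma k_0+k_1+\dots+k_d$, and $\partial^k=\partial_t^{k_0}\partial_1^{k_1}\cdots\partial_d^{k_d}$. We often use that $0<H<2\sigma-1$.

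The horizon $T$ is fixed. To have a compact space-time we work on $\X=(\R/T_*\Z)\times\T^d$ with $T_*$ sufficiently large. We regard $[0,T]\times\T^d$ as a subset of $\X$, and the restriction of $\xi$ to $[0,T_*)$ as a white noise on $\X$. Scales $\mu,\nu$ always lie in $(0,1]$.

\section{A calculus across scales}\label{sec:calculus}

\subsection{Decomposition of the heat kernel}

Fix once and for all a smooth $\chi$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. Set
\[
K_\mu(z)=\mathbf 1_{t>0}\,\chi(t/\mu^{2\sigma})p_t(x),\qquad\dot K_\mu=\partial_\mu K_\mu,\qquad Q_\mu(z)=-\mu^{-2\sigma}\chi'(t/\mu^{2\sigma})p_t(x).
\]
Then $\int Q_\mu=1$, and $LK_\mu+Q_\mu$ is the Dirac mass at zero, so that $\partial_\mu Q_\mu=-L\dot K_\mu$. Each kernel $S\in\{Q_\mu,\ \mu\partial_\mu Q_\mu,\ \mu^{1-2\sigma}\dot K_\mu\}$ is smooth and supported in $\mu^{2\sigma}/2\le t\le\mu^{2\sigma}$. By Appendix~\ref{app} it satisfies
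\begin{equation}\label{eq:kernel}
\sup_t\int_{\T^d}\Big(1+\frac{|z|}\mu\Big)|\partial^kS(z)|\dd x\lesssim_k\mu^{-2\sigma-|k|},\qquad\sup_z\Big(1+\frac{|z|}\mu\Big)|\partial^kS(z)|\lesssim_k\mu^{-d_*-|k|}.
\end{equation}

\subsection{Trees and the effective force}\label{sec:trees}

The elementary trees are the \emph{leaves} $\Xi_1,\dots,\Xi_n$, which have no vertices, and the tree $\bullet$, whose only vertex is its root and is called \emph{open}. Let $\tau',\tau''$ be trees, let $v$ be a vertex of $\tau'$, and let $e\in\{0,\dots,d\}$, where $e\ne0$ is allowed only if $v$ is open. Then the quadruple $\tau=(\tau',v,e,\tau'')$ is a tree, called \emph{composite}. We think of $\tau''$ as attached to $v$ by an edge carrying $\partial_e$, where $\partial_0=\mathrm{id}$, and we put $|e|=\mathbf 1_{e\ne0}$. The vertex set of $\tau$ is $V_\tau=V_{\tau'}\sqcup V_{\tau''}$, and its root $\rho$ is that of $\tau'$. Its open vertices are those of $\tau'$ and $\tau''$, except that $v$ is no longer open if $e\ne0$. A tree remembers how it was assembled, so there will be no symmetry factors.

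Let $m(\tau)$, $o(\tau)$ and $l(\tau)$ count vertices, open vertices and leaves. There are $m+l-1$ edges, of which $m-o$ carry a derivative. Let $\CT_-$ be the finite set of composite trees with
\begin{equation}\label{eq:relevant}
lH+(m-1)(2\sigma-1)+o\le1 .
\end{equation}
These trees have $o=0$, and hence $l\ge1$. For $0<\delta<\min\{1,H/3\}$ put $\alpha=H-2\delta$, so that $\delta<\alpha<2\sigma-1$, and define
\[
[\tau]=\alpha\,l(\tau)+(2\sigma-1)m(\tau),\qquad|\tau|=[\tau]+o(\tau)-2\sigma .
\]
Then $|\Xi_j|=\alpha-2\sigma$ and $|\bullet|=0$. Composite trees satisfy
\begin{equation}\label{eq:degree}
[\tau]=[\tau']+[\tau'']\ge2\sigma-1+\alpha,\qquad|\tau|=|\tau'|+|\tau''|+2\sigma-|e|>-1 .
\end{equation}
Only finitely many trees have $[\tau]$ below a given bound, uniformly in $\delta$. We can therefore fix $\delta$ so small that $|\tau|>0$ for all composite $\tau\notin\CT_-$. We only use the finite set
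\[
\CT=\{\tau:[\tau]\le6\sigma\}\supset\CT_-,\qquad\text{and we put}\quad m_0=\max_{\CT}m(\tau).
\]

To each tree we attach an $\R^n$-valued function of variables $(a_v,a_v')\in\R^n\times(\R^n)^d$, $v\in V_\tau$. We let $\Upsilon^{\Xi_j}$ be the $j$-th unit vector and set
\[
\Upsilon^\bullet=\sum_iG_i(a)a_i'+B(a),\qquad
\Upsilon^{(\tau',v,e,\tau'')}=\begin{cases}\D_{a_v}\Upsilon^{\tau'}\cdot\Upsilon^{\tau''},&e=0,\\ \D_{a'_{v,e}}\Upsilon^{\tau'}\cdot\Upsilon^{\tau''},&e\ne0.\end{cases}
\]
Each component of $\Upsilon^\tau$ is a sum of products with one factor per vertex. The factor is an entry of some $\D^jG(a_v)a_v'+\D^jB(a_v)$ if $v$ is open, and of some $\D^jG(a_v)$ otherwise. For a function $\phi$ on space-time, $\Upsilon^\tau[\phi]$ is the function of $(z_v)_{v\in V_\tau}$ obtained by inserting $(a_v,a_v')=(\phi(z_v),\nabla\phi(z_v))$. For $\tau\in\CT_-$ we write $\Upsilon^\tau(a)$ for the value when all $a_v$ equal $a$.

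A \emph{regular noise} is a distribution $\zeta$ on $\X$ which is locally of the form $\partial_tW$, with $W$ being $1/3$-H\"older in time with values in every $C^k(\T^d)$. Almost surely $\xi^\eps$ is one. Let a regular noise be given, along with real constants $c^\tau$ that vanish outside $\CT_-$. Let $X^\bullet_\mu$ be Lebesgue measure on $\X$, and let $X^{\Xi_j}_\mu=\zeta^j$; the single variable of the latter is also called its root. For composite $\tau$ and $f\in C^\infty(\X^{V_\tau})$ define
\begin{equation}\label{eq:X}
\begin{aligned}
\langle\dot X^\tau_\nu,f\rangle&=\big\langle X^{\tau'}_\nu\otimes X^{\tau''}_\nu,\ f\cdot\partial_e\dot K_\nu(z_v-z_{\rho''})\big\rangle,\\
\langle X^\tau_\mu,f\rangle&=-c^\tau\int_\X f(z,\dots,z)\dd z+\int_0^\mu\langle\dot X^\tau_\nu,f\rangle\dd\nu .
\end{aligned}
\end{equation}
Here $\rho''$ is the root of $\tau''$. If $\tau''$ is a leaf, $f$ does not depend on $z_{\rho''}$. The next lemma is qualitative and shows that the definition makes sense. For a measure $U$ on $\X^{V_\tau}$, let $|U|_\infty$ be the $L^\infty$ norm of the root marginal of its total variation.

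\begin{lemma}\label{lem:qual}
For composite $\tau\in\CT$, $X^\tau_\mu$ is a measure supported where $0\le t_\rho-t_v\le(m(\tau)-1)\mu^{2\sigma}$ for all $v$. Moreover $|\dot X^\tau_\nu|_\infty\le Y\nu^{\kappa-1}$, where $\kappa=\min\{2\sigma-1,2\sigma/3\}$ and $Y$ is a polynomial in the absolute values of the constants and in the norms of $W$.
\end{lemma}

\begin{proof}
We argue by induction. The support property follows from that of $\dot K_\nu$. If $\tau''$ is not a leaf, the bound follows from $\|\partial_e\dot K_\nu\|_{L^1}\lesssim\nu^{2\sigma-2}$. If it is a leaf, we use
\[
|\partial_e\dot K_\nu*\zeta(t,x)|=\Big|\int\partial_t\dot K_\nu(s,y)\big(\partial_eW(t-s,x-y)-\partial_eW(t,x-y)\big)\dd s\dd y\Big|\lesssim_W\nu^{2\sigma/3-1}.\qedhere
\]
\end{proof}

The \emph{effective force} is $F_\mu=\sum_{\tau\in\CT}F^\tau_\mu$, where
\[
\langle F^\tau_\mu[\phi],\varphi\rangle=\langle X^\tau_\mu,\varphi(z_\rho)\Upsilon^\tau[\phi]\rangle .
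\]
At $\mu=0$ it equals $G(\phi)\nabla\phi+B(\phi)-\sum c^\tau\Upsilon^\tau(\phi)+\zeta$. Fix $\tau'$ and $\tau''$. By \eqref{eq:X} and the chain rule, the sum of $\partial_\nu F^{(\tau',v,e,\tau'')}_\nu[\phi]$ over $v$ and $e$ is the derivative of $F^{\tau'}_\nu$ at $\phi$ in the direction $\dot K_\nu*F^{\tau''}_\nu[\phi]$. Hence
\begin{equation}\label{eq:flow}
\partial_\nu F_\nu=\D F_\nu(\dot K_\nu*F_\nu)-E_\nu,\qquad E_\nu=\sum_{\substack{\tau',\tau''\in\CT\\ [\tau']+[\tau'']>6\sigma}}\D F^{\tau'}_\nu(\dot K_\nu*F^{\tau''}_\nu).
\end{equation}

\subsection{Gluing and localization estimates}\label{sec:norms}

Let $V$ be a finite set of variables divided into blocks, and fix an integer $N\ge1$. The variables of one tree will always form one block. Put
\[
\omega_\mu=\prod_{\text{blocks }V'}\Big(1+\mu^{-1}\operatorname{diam}\{z_v:v\in V'\}\Big).
\]
For $f\in C^\infty(\X^V)$ and a base variable $b\in V$ let
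\[
\mathsf M_{\mu,b}f(z_b)=\sum_{\mathbf k}\mu^{|\mathbf k|}\sup_{(z_v)_{v\ne b}}\frac{|\partial^{\mathbf k}f|}{\omega_\mu},\qquad\|f\|_{\mu,b}=\int_\X\mathsf M_{\mu,b}f(z)\dd z .
\]
The sum runs over $\mathbf k=(k_v)_{v\in V}$ with $k_v\in\{0,\dots,N\}^{1+d}$, and $|\mathbf k|=\sum_v|k_v|$. The dual norm on distributions is $\|\cdot\|^*_{\mu,b}$. We drop $b$ if it is the root or the only variable. The norm $\|f\|_{\mu,b}$ increases with $\mu$, so
\begin{equation}\label{eq:mono}
\|U\|^*_{\mu,b}\le\|U\|^*_{\nu,b}\qquad\text{for }\nu\le\mu .
\end{equation}
Integrating out a variable other than $b$ does not increase the dual norm.

\begin{lemma}\label{lem:glue}
Let $v,v''$ lie in different blocks and let $S=\partial_e\dot K_\nu(z_v-z_{v''})$. On the left hand sides below these two blocks are merged.
\begin{enumerate}[i.]
\item For every distribution $U$ we have $\|US\|^*_{\nu,b}\lesssim\nu^{2\sigma-1-|e|-d_*}\|U\|^*_{\nu,b}$.
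\item Let $U_1,U_2$ depend on complementary unions of blocks. Write $\{v,v''\}=\{b_1,b_2\}$, and suppose that $b,b_1$ are variables of $U_1$ and $b_2$ is a variable of $U_2$. Then
\[
\|(U_1\otimes U_2)S\|^*_{\nu,b}\lesssim\nu^{2\sigma-1-|e|}\|U_1\|^*_{\nu,b}\|U_2\|^*_{\nu,b_2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Merging the blocks multiplies the weight by at most $1+|z_v-z_{v''}|/\nu$. Let $\omega_\nu$ be the weight before merging, and compute $\mathsf M_{\nu,b}f$ after merging. The Leibniz rule gives
\[
\nu^{|\mathbf k|}|\partial^{\mathbf k}(fS)|\lesssim\mathsf M_{\nu,b}f(z_b)\,\omega_\nu\,\bar S(z_v-z_{v''}),\qquad\bar S(z)=\Big(1+\frac{|z|}\nu\Big)\sum_k\nu^{|k|}|\partial^k\partial_e\dot K_\nu(z)|,
\]
with a finite sum over $k$. By \eqref{eq:kernel}, $\|\bar S\|_{L^\infty}\lesssim\nu^{2\sigma-1-|e|-d_*}$, which proves i. For ii., let $f_1$ be the function obtained by pairing $U_2$ with $fS$. The weight $\omega_\nu$ factorizes over $U_1$ and $U_2$. Integrating the display over $z_{b_2}$ therefore gives
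\[
\mathsf M_{\nu,b}f_1\lesssim\|U_2\|^*_{\nu,b_2}\|\bar S\|_{L^1}\mathsf M_{\nu,b}f .
\]
Now use $\|\bar S\|_{L^1}\lesssim\nu^{2\sigma-1-|e|}$ and pair $U_1$ with $f_1$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $V$ be a single block, $\hat f(z)=f(z,\dots,z)$ and $\nu\le\mu$. Then
\[
\|\hat f\|_\mu\lesssim\|f\|_{\mu,b},\qquad\|f-\hat f(z_b)\|_{\nu,b}\lesssim\frac\nu\mu\|f\|_{\mu,b}.
\]
\end{lemma}

\begin{proof}
The first bound follows from the chain rule, since $\omega_\mu=1$ on the diagonal. In the second bound, the terms with $\mathbf k\ne0$ are controlled because $\nu^{|\mathbf k|}\le(\nu/\mu)\mu^{|\mathbf k|}$ and $\omega_\nu\ge\omega_\mu$. For $\mathbf k=0$ let $h$ be the diameter of $(z_v)_v$. Then $|f-\hat f(z_b)|\lesssim(h/\mu)\mathsf M_{\mu,b}f(z_b)$. For $h\le\mu$ this is the mean value theorem together with $(h/\mu)^{2\sigma}\le h/\mu$. For $h>\mu$ it follows by bounding the two terms separately. Finally $h/\mu\le(\nu/\mu)\omega_\nu$.
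\end{proof}

This gain of one power will always suffice, because composite trees have $|\tau|>-1$.

\section{Rough Burgers equation}\label{sec:pathwise}

This section is deterministic, and $N=8$. Given a regular noise $\zeta$ and constants $c^\tau$, we study
\begin{equation}\label{eq:det}
Lu=g+\zeta,\qquad g=G(u)\nabla u+B(u)-\sum_{\tau\in\CT_-}c^\tau\Upsilon^\tau(u).
\end{equation}
Let $L\vartheta=\zeta$ on $[0,T]$ with $\vartheta(0)=0$. Our estimates depend on the data only through a number $Z\ge1$ such that
\begin{equation}\label{eq:Z}
\|\vartheta\|_{C^\delta}\le Z,\qquad\|X^\tau_\mu\|^*_\mu\le Z\mu^{|\tau|}\quad\text{for all }\tau\in\CT,\ \mu\in(0,1].
\end{equation}
Bars denote a second set of data satisfying \eqref{eq:Z}, and a corresponding solution with the same $G$ and $B$. We put
\[
\eta=\|\vartheta-\bar\vartheta\|_{L^\infty}+\max_{\tau\in\CT}\sup_\mu\mu^{-|\tau|}\|X^\tau_\mu-\bar X^\tau_\mu\|^*_\mu .
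\]

Until Theorem~\ref{thm:det} we assume $G,B\in C^\infty_b$. We let $u$ be the solution on $[t_0,T]$ starting from a bounded function at some time $t_0\ge0$. It exists, and $u,\nabla u$ are continuous for $t>t_0$; see Appendix~\ref{app}. Let $M$ be $8(d+1)+2$ plus the largest number of edges of a tree in $\CT$, and set
\[
A=1+\|G\|_{C^M_b},\qquad q=m_0/\delta,\qquad r=m_0+2 .
\]
Implicit constants in Lemmas~\ref{lem:force}--\ref{lem:step} depend only on $\sigma$, $d$ and $n$.

\subsection{The nonlinearity at the scale of unit oscillation}

Let $I$ be a compact time interval, and let $I_s$ be the set of its points at distance at least $s$ from the endpoints. We write $\|U\|^*_{\nu;I_s}$ for the dual norm restricted to test functions supported in $I_s\times\T^d$, and
\[
|h|_{\nu;I_s}=\sum_{k\in\{0,\dots,9\}^{1+d}}\nu^{|k|}\|\partial^kh\|_{L^\infty(I_s\times\T^d)}.
\]
Both are zero if $I_s$ is empty. By \eqref{eq:kernel},
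\begin{equation}\label{eq:smooth}
|\dot K_\nu*U|_{\nu;I_{s'}}\lesssim\nu^{2\sigma-1}\|U\|^*_{\nu;I_s}\qquad\text{if }s'\ge s+\nu^{2\sigma}.
\end{equation}
We call $\phi$ \emph{$\nu$-slow} on $I_s$ if the terms with $k\ne0$ in $|\phi|_{\nu;I_s}$ are $\lesssim1$. Nothing is required of the size of $\phi$.

\begin{lemma}\label{lem:force}
Let $\phi$ be $\nu$-slow on $I_s$, let $\nu\|B\|_{C^M_b}\le1$ and $s'\ge s+m_0\nu^{2\sigma}$. For $\tau\in\CT$ and $j\in\{0,1,2\}$,
\[
\|\D^jF^\tau_\nu[\phi](h_1,\dots,h_j)\|^*_{\nu;I_{s'}}\lesssim A^{m(\tau)}\nu^{-o(\tau)}\|X^\tau_\nu\|^*_\nu\prod_{i\le j}|h_i|_{\nu;I_s}.
\]
The same holds for $F^\tau_\nu-\bar F^\tau_\nu$, with $X^\tau_\nu-\bar X^\tau_\nu$ on the right.
\end{lemma}

\begin{proof}
Take a smooth $\chi_0$ supported in $[-1,m_0]$ and equal to one near $[0,m_0-1]$. By Lemma~\ref{lem:qual} we may multiply $\varphi(z_\rho)\Upsilon^\tau[\phi]$ by $\prod_v\chi_0((t_\rho-t_v)/\nu^{2\sigma})$. Then all $t_v$ lie in $I_s$. The factor of $\Upsilon^\tau[\phi]$ at a vertex is $O(A\nu^{-1})$ if the vertex is open and $O(A)$ otherwise. Since $\phi$ is slow, applying $\partial^k$ to such a factor costs $\nu^{-|k|}$, and the same is true of the cutoff. A derivative in the direction $h_i$ costs $|h_i|_{\nu;I_s}$. So the function paired with $X^\tau_\nu$ has norm $\lesssim A^m\nu^{-o}\|\varphi\|_\nu\prod_i|h_i|_{\nu;I_s}$.
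\end{proof}

\begin{lemma}\label{lem:local}
There is $c_*\in(0,1]$ with the following property. Let $I\subset(t_0,T]$ have length at most one, let $\mu\le c_*((AZ)^q+\|B\|_{C^M_b})^{-1}$, and assume that
\begin{equation}\label{eq:osc}
|u(z)-u(z')|\le1\qquad\text{for all }z,z'\in I\times\T^d\text{ with }|z-z'|\le\mu .
\end{equation}
Then, with $s_0=2r\mu^{2\sigma}$,
\[
\|g\|^*_{\mu;I_{s_0}}\lesssim A\mu^{-1}.
\]
If $\bar u$ also satisfies \eqref{eq:osc}, then $\|g-\bar g\|^*_{\mu;I_{s_0}}\lesssim A\mu^{-1}\mathsf d$, where $\mathsf d=\|u-\bar u\|_{L^\infty(I\times\T^d)}+\eta$.
\end{lemma}

\begin{proof}
For $\nu\le\mu$ let $u_\nu=Q_\nu*u$, which is defined on $I_{\nu^{2\sigma}}$. For $y$ in the support of $Q_\nu$, chaining \eqref{eq:osc} gives $|u(z-y)-u(z)|\lesssim1+|y|/\nu$. The kernels $\partial_\nu Q_\nu$ and $\partial^kQ_\nu$, $k\ne0$, have integral zero. So \eqref{eq:kernel} shows that $u_\nu$ is $\nu$-slow on $I_{\nu^{2\sigma}}$ and that
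\begin{equation}\label{eq:dnu}
|\partial_\nu u_\nu|_{\nu;I_{\nu^{2\sigma}}}\lesssim\nu^{-1}.
\end{equation}

The choice of $\mu$ gives $A^{m_0}Z\nu^\alpha\le c_*^\delta$, and in particular $A\nu^{2\sigma-1}\le c_*^\delta$. The factor in Lemma~\ref{lem:force} therefore satisfies
\begin{equation}\label{eq:size}
A^{m(\tau)}\nu^{-o(\tau)}\|X^\tau_\nu\|^*_\nu\le\nu^{[\tau]-\alpha-2\sigma}.
\end{equation}
This is at most $\nu^{-2\sigma}$ for all trees, and at most $\nu^{-1}$ for composite trees by \eqref{eq:degree}. For $\tau=\bullet$ the left hand side is at most $A\nu^{-1}$. Leaves do not contribute to $\D F_\nu$. Consequently, for $s\ge2r\nu^{2\sigma}$,
\begin{equation}\label{eq:DF}
\|\D F_\nu[u_\nu](h)\|^*_{\nu;I_s}\lesssim A\nu^{-1}|h|_{\nu;I_{s/2}},\qquad\|E_\nu[u_\nu]\|^*_{\nu;I_s}\lesssim1 .
\end{equation}
For the last bound, note that by \eqref{eq:smooth} and \eqref{eq:size} each term of $E_\nu$ is $O(\nu^{[\tau']+[\tau'']-2\alpha-2\sigma-1})$, and that $2\alpha+2\sigma+1<6\sigma$.

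Consider the remainder $R_\nu=g+\zeta-F_\nu[u_\nu]$ on $I_{(r-1)\nu^{2\sigma}}$. The noise cancels against the leaves. By Lemma~\ref{lem:qual} and the continuity of $u$ and $\nabla u$, the functions $R_\nu$ are bounded uniformly in $\nu$ and tend to zero uniformly as $\nu\to0$. We use these two facts only qualitatively. Since $\partial_\nu u_\nu=-\dot K_\nu*(g+\zeta)$, identity \eqref{eq:flow} gives, on $I_{2r\nu^{2\sigma}}$,
\begin{equation}\label{eq:R}
\partial_\nu R_\nu=\D F_\nu[u_\nu](h_\nu)+E_\nu[u_\nu],\qquad h_\nu=\dot K_\nu*R_\nu .
\end{equation}
Put
\[
\Theta=\sup\big\{s\,\nu^{1-2\sigma}|h_\nu|_{\nu;I_s}:\ 0<\nu\le\mu,\ s\ge r\nu^{2\sigma}\big\}.
\]
Only $s\le1$ matters, so $\Theta$ is finite by \eqref{eq:smooth}. We integrate \eqref{eq:R} from $0$ to $\nu$, using \eqref{eq:mono}, \eqref{eq:DF} and $2\sigma-2>-1$. This yields
\begin{equation}\label{eq:Rbound}
\|R_\nu\|^*_{\nu;I_s}\lesssim A\mu^{2\sigma-1}\Theta s^{-1}+\mu\qquad\text{for }s\ge2r\nu^{2\sigma}.
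\end{equation}

We now bound the quantity under the supremum in $\Theta$. For $s\ge4r\nu^{2\sigma}$ it is $\lesssim A\mu^{2\sigma-1}\Theta+1$, by \eqref{eq:smooth} and \eqref{eq:Rbound} at $s/2$. For $r\nu^{2\sigma}\le s\le4r\nu^{2\sigma}$ we write instead
\begin{equation}\label{eq:crude}
h_\nu=-\partial_\nu u_\nu-\dot K_\nu*F_\nu[u_\nu].
\end{equation}
By \eqref{eq:smooth}, \eqref{eq:dnu} and \eqref{eq:size} we get $|h_\nu|_{\nu;I_s}\lesssim\nu^{-1}$, so the quantity is $\lesssim1$. Altogether $\Theta\lesssim1+c_*^\delta\Theta$, and $\Theta\lesssim1$ if $c_*$ is small. Now \eqref{eq:Rbound} gives $\|R_\mu\|^*_{\mu;I_{s_0}}\lesssim A\mu^{-1}$. Every other term in
\begin{equation}\label{eq:gsum}
g=R_\mu+\sum_{\tau\in\CT,\ m(\tau)\ge1}F^\tau_\mu[u_\mu]
\end{equation}
obeys the same bound, by the remarks after \eqref{eq:size}. This proves the first claim.

For the second claim, note that $u_\nu-\bar u_\nu$ and $\nu\partial_\nu(u_\nu-\bar u_\nu)$ are $O(\mathsf d)$ in $|\cdot|_{\nu;I_{\nu^{2\sigma}}}$. Convex combinations of $u_\nu$ and $\bar u_\nu$ are slow, and $X^\bullet=\bar X^\bullet$. By Lemma~\ref{lem:force} with one more derivative, each of the above bounds on $F^\tau_\nu[u_\nu]$, $\D F_\nu[u_\nu]$ and $E_\nu[u_\nu]$ therefore holds, with an additional factor $\mathsf d$, for the difference with its barred counterpart. Define $\Theta'<\infty$ like $\Theta$, with $h_\nu-\bar h_\nu$ in place of $h_\nu$. Subtracting the two versions of \eqref{eq:R} and using $\bar\Theta\lesssim1$, we find
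\[
\|R_\nu-\bar R_\nu\|^*_{\nu;I_s}\lesssim A\mu^{2\sigma-1}(\Theta'+\mathsf d)s^{-1}+\mu\,\mathsf d\qquad\text{for }s\ge2r\nu^{2\sigma}.
\]
Together with the difference of the two versions of \eqref{eq:crude}, this gives $\Theta'\lesssim\mathsf d+c_*^\delta\Theta'$. Hence $\Theta'\lesssim\mathsf d$ for small $c_*$, and \eqref{eq:gsum} concludes the proof.
\end{proof}

\subsection{Global solutions}

Put $v=u-\vartheta$ and decompose
\[
u(t)=\vartheta(t)+P_{t-t_0}v(t_0)+w(t),\qquad w(t)=\int_{t_0}^tP_{t-s}g(s)\dd s .
\]
The point of the next lemma is that its time interval depends neither on the initial condition nor on $Z$.

\begin{lemma}\label{lem:step}
There is $c_0>0$ such that for $\Lambda\ge\|v(t_0)\|_{L^\infty}+\|B\|_{C^M_b}+(AZ)^q$ and $t\in[t_0,T]$ with $t-t_0\le c_0A^{-1/\theta}$,
\[
\|w(t)\|_{L^\infty}\lesssim A\Lambda(t-t_0)^\theta,\qquad\|w(t)\|_{2\sigma-1}\lesssim A\Lambda .
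\]
If also $\|\bar v(t_0)\|_{L^\infty}\le\Lambda$, then
\[
\|w(t)-\bar w(t)\|_{L^\infty}\lesssim A\Lambda(t-t_0)^\theta\big(\|u-\bar u\|_{L^\infty([t_0,t]\times\T^d)}+\eta\big).
\]
\end{lemma}

\begin{proof}
We count time from $t_0$ and take $c_0\le1/2$. Let $\lambda(t)=c_1t^{1/(2\sigma)}/\Lambda$, with $c_1\le\min\{c_*,1/2\}$ to be fixed. Call a pair $z,z'$ \emph{close} if $0<t'\le t$ and $|z-z'|\le\lambda(t)$; then $t'\ge t/2$. By \eqref{eq:semigroup} and \eqref{eq:Z}, the increment of $\vartheta+P_tv(t_0)$ over a close pair is $\lesssim c_1^\delta$. We fix $c_1$ so that it is at most $1/2$.

Let $\mathsf h(T_1)$ be the supremum of $|w(z)-w(z')|$ over close pairs with $t\le T_1$. The function $w$ is continuous and vanishes at the initial time, so $\mathsf h$ is continuous and $\mathsf h(0+)=0$. Suppose that $\mathsf h(T_1)\le1/2$ for some $T_1\le c_0A^{-1/\theta}$. Then $u$ has increments at most one over close pairs up to time $T_1$.

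Write $w=\int_0^1w_\nu\dd\nu$, where $w_\nu=\dot K_\nu*(\mathbf 1_{t>0}g)$. We claim that for $t\le T_1$
\begin{equation}\label{eq:wnu}
|\partial^kw_\nu(z)|\lesssim_kA\nu^{2\sigma-1-|k|}\big(\nu^{-1}+\lambda(t)^{-1}\big)\mathbf 1_{\nu^{2\sigma}\le2t}.
\end{equation}
The indicator comes from the support of $\dot K_\nu$. Take a smooth partition of unity $(\chi_1(\cdot/s))_{s\in2^\Z}$ of $(0,\infty)$ with $\chi_1$ supported in $[1,4]$. Let $\varphi_s(z')=\chi_1(t'/s)\,\partial^k\dot K_\nu(z-z')$. This function is supported at times in $[s,t-\nu^{2\sigma}/2]$. For a small constant $c_2$, Lemma~\ref{lem:local} applies to it with
\[
I=[s/2,t],\qquad\mu=c_2\min\{\nu,\lambda(s)\}.
\]
Indeed, $\mu\le\lambda(s/2)$ gives \eqref{eq:osc} and the required smallness of $\mu$, and $2r\mu^{2\sigma}\le\min\{s,\nu^{2\sigma}\}/2$ gives the support condition. By \eqref{eq:kernel} we have $\|\varphi_s\|_\mu\lesssim\nu^{-1-|k|}\min\{s,\nu^{2\sigma}\}$. Therefore
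\[
|\langle g,\varphi_s\rangle|\lesssim A\nu^{-1-|k|}\min\{s,\nu^{2\sigma}\}\big(\nu^{-1}+\lambda(s)^{-1}\big).
\]
If $\nu^{2\sigma}\le t/2$, only boundedly many $s$ contribute, and they are comparable to $t$. If $t/2\le\nu^{2\sigma}\le2t$, we sum over all dyadic $s\le t$; the series is geometric because $s/\lambda(s)$ is proportional to $s^\theta$. In both cases we obtain \eqref{eq:wnu}.

Now let $z,z'$ be close, with $t\le T_1$. Then
\[
|w_\nu(z)-w_\nu(z')|\lesssim A\nu^{2\sigma-2}\mathbf 1_{\nu^{2\sigma}\le2t}.
\]
For $\nu\le\lambda(t)$ this is \eqref{eq:wnu} with $k=0$. For $\nu\ge\lambda(t)$ the mean value theorem gains a factor $\lambda(t)/\nu$, which cancels $\lambda(t)^{-1}$. Note that $\Lambda$ has disappeared. Integration in $\nu$ gives $\mathsf h(T_1)\lesssim AT_1^\theta\le c_0^\theta$, so $\mathsf h(T_1)\le1/4$ if $c_0$ is small. By continuity, $\mathsf h\le1/2$ and \eqref{eq:wnu} hold on the whole interval.

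For $\nu^{2\sigma}\le2t$ we have $\lambda(t)^{-1}\lesssim\Lambda/\nu$, so that $|\partial^kw_\nu(z)|\lesssim A\Lambda\nu^{2\sigma-2-|k|}\mathbf 1_{\nu^{2\sigma}\le2t}$. The case $k=0$ gives the first estimate. The $j$-th Littlewood--Paley block of $w(t)$ is bounded by a constant times
\[
A\Lambda\int_0^1\nu^{2\sigma-2}\min\{1,(2^j\nu)^{-\lceil2\sigma\rceil}\}\dd\nu\lesssim A\Lambda2^{-j(2\sigma-1)},
\]
which gives the second. Finally, $\bar u$ also has increments at most one over close pairs. The second part of Lemma~\ref{lem:local} then yields \eqref{eq:wnu} for $w_\nu-\bar w_\nu$, with the additional factor $\|u-\bar u\|_{L^\infty}+\eta$, the norm being taken up to time $t$. This gives the third estimate.
\end{proof}

Iterating the lemma gives the pathwise form of our main result.

\begin{theorem}\label{thm:det}
Assume \eqref{eq:growth} with $\gamma=\theta$, and \eqref{eq:Z}. For $u_0\in L^\infty$, equation \eqref{eq:det} has a unique solution on $[0,T]$. It satisfies the bounds of Theorem~\ref{thm:main}.ii with $Z$ in place of $Z_\eps$. If $Z$, $\|u_0\|_{L^\infty}$ and $\|\bar u_0\|_{L^\infty}$ are at most $R$, then
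\[
\|u-\bar u\|_{L^\infty([0,T]\times\T^d)}\le C_R\big(\|u_0-\bar u_0\|_{L^\infty}+\eta\big),\qquad\sup_{t\le T}\|u(t)-\vartheta(t)-P_tu_0\|_{2\sigma-1}\le C_R,
\]
where $C_R$ depends only on $R,T,G,B,\sigma,d,n$.
\end{theorem}

\begin{proof}
Let $\mathsf K=2\sup_t\|P_t\|_{L^\infty\to L^\infty}$. Put $R_0=\|u_0\|_{L^\infty}+C_1Z^{2q}$ with $C_1$ large, and $R_j=\mathsf K^jR_0$. Suppose the solution exists up to a time $t_j$ and $\|v(t_j)\|_{L^\infty}\le R_j$. This holds for $t_0=0$.

Multiply $G$ and $B$ by a fixed cutoff function, dilated so that it equals one on the ball of radius $3R_{j+1}$. The new coefficients have $A\lesssim(\log R_{j+1})^\theta$ and $\|B\|_{C^M_b}\lesssim R_{j+1}$. For large $C_1$, both $A^q$ and $Z^q$ are at most $R_{j+1}^{1/2}$. So Lemma~\ref{lem:step} applies from time $t_j$ with $\Lambda\lesssim R_{j+1}$. For a small $c>0$ independent of $j$, it gives $\|w\|_{L^\infty}\le R_{j+1}/2$ up to time $t_{j+1}\wedge T$, where
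\[
t_{j+1}=t_j+c/\log R_{j+1}.
\]
On this interval $|v|\le R_{j+1}$ and $|u|\le2R_{j+1}$. The cutoff is thus inactive, and the induction continues. Since $\log\mathsf K/\log R_i\ge\log(\log R_{i+1}/\log R_i)$, we have
\[
t_j\ge\frac c{\log\mathsf K}\log\frac{\log R_{j+1}}{\log R_1}\to\infty .
\]
Hence the solution exists on $[0,T]$ and $\|u(t)\|_{L^\infty}\le2R_1^{\exp(Ct)}$. If \eqref{eq:growth} holds with $\gamma=0$, then $A\lesssim1$ and we may take $t_j=cj$, so that $\|u(t)\|_{L^\infty}\le Ce^{Ct}R_0$. Uniqueness follows by truncation from the case of bounded coefficients.

For the last two claims, both solutions are bounded in terms of $R$ and $T$. We may therefore use one cutoff and one value of $\Lambda$ throughout. Divide $[0,T]$ into intervals of a length, depending only on $A$ and $\Lambda$, for which the constant in the third estimate of Lemma~\ref{lem:step} is at most $1/2$. On such an interval, starting at $s$,
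\[
\sup|v-\bar v|\le\mathsf K\|v(s)-\bar v(s)\|_{L^\infty}+2\eta .
\]
Iteration gives the Lipschitz bound. The function $u-\vartheta-P_tu_0$ is the sum of the functions $w$ of these intervals, each transported by the semigroup. So the second estimate of Lemma~\ref{lem:step} gives the last claim.
\end{proof}

\section{Construction of the enhanced noise}\label{sec:noise}

We now verify \eqref{eq:Z} for the mollified white noise. To get convergence from the same argument, we let each leaf of a tree carry its own mollifier. If the $i$-th leaf is $\Xi_j$, its distribution in \eqref{eq:X} is $\psi_i*\xi^j$, where $\psi_i\in C^\infty(\T^d)$. The constants are chosen recursively by
\begin{equation}\label{eq:bphz}
c^\tau=\frac1{|\X|}\,\E\int_0^1\langle\dot X^\tau_\nu,1\rangle\dd\nu,\qquad\tau\in\CT_-,
\end{equation}
so that $\E\langle X^\tau_1,1\rangle=0$. We write $c^\tau_\eps$ when all $\psi_i$ equal $\psi^\eps$. The root marginal of $\dot X^\tau_\nu$ is stationary, and at time $t$ it depends only on the noise in $[t-m_0,t]$. Hence $c^\tau$ does not depend on $T_*$. The variable $Y$ of Lemma~\ref{lem:qual} has all moments, which justifies the exchanges of expectations and $\nu$-integrals below.

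By induction, $c^\tau$ and $X^\tau_\mu$ are multilinear in $(\psi_1,\dots,\psi_l)$. Let $|\psi_i|_{-\delta}$ be the norm of $\psi_i$ in the dual of $C^\delta(\T^d)$. In the next two lemmas we assume $|\psi_i|_{-\delta}\le1$, which implies
\begin{equation}\label{eq:psi}
\Big|\int\psi_ih\Big|\lesssim\mu^{-\delta}\big(\|h\|_{L^\infty}+\mu\|\nabla h\|_{L^\infty}\big).
\end{equation}
Their estimates are uniform over such mollifiers.

\subsection{Cumulants}

For a list $\bt=(\tau_1,\dots,\tau_p)$ of trees in $\CT$, let $\CK^{\bt}_\mu$ be the joint cumulant of $X^{\tau_1}_\mu,\dots,X^{\tau_p}_\mu$. It is the deterministic distribution whose value on $f_1\otimes\dots\otimes f_p$ is the joint cumulant of the variables $\langle X^{\tau_i}_\mu,f_i\rangle$. It has one block per tree. Put
\[
\deg\bt=\sum_{i=1}^p\big(|\tau_i|+\delta\,l(\tau_i)\big)+(p-1)d_* .
\]

\begin{lemma}\label{lem:cumulant}
With $N=1$, we have $\|\CK^{\bt}_\mu\|^*_{\mu,b}\lesssim_{\bt}\mu^{\deg\bt}$ for every list $\bt$ and every base variable $b$.
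\end{lemma}

\begin{proof}
We use induction on the total number of edges in the list. If there are none, the cumulant vanishes except in two cases. The list $(\bullet)$ has degree zero and norm at most one. A list of two leaves has degree $-2\delta$, and $\langle\CK^{\bt}_\mu,f\rangle$ is either zero or
\[
\iint\psi_1(y)\psi_2(y')\Phi(y,y')\dd y\dd y',\qquad\Phi(y,y')=\int_\X f\big(z+(0,y),z+(0,y')\big)\dd z .
\]
For spatial multi-indices of order at most one, $\mu^{|k|+|k'|}|\partial^k_y\partial^{k'}_{y'}\Phi|\le\|f\|_{\mu,b}$. Two applications of \eqref{eq:psi} give the claim.

Suppose now that the list contains a composite tree. Then $\partial_\nu\CK^{\bt}_\nu$ is a sum over the composite entries $\tau_i=(\tau',v,e,\tau'')$, in which $X^{\tau_i}_\nu$ is replaced by $\dot X^{\tau_i}_\nu$. We use the formula for a cumulant with one product entry \cite{LS}:
\[
\operatorname{cum}(UU',Y_J)=\operatorname{cum}(U,U',Y_J)+\sum_{J'\subset J}\operatorname{cum}(U,Y_{J'})\operatorname{cum}(U',Y_{J\setminus J'}),
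\]
where $Y_J=(Y_j)_{j\in J}$. With $J=\{1,\dots,p\}\setminus\{i\}$, it shows that the $i$-th term is
\[
\Big(\CK_\nu^{(\tau',\tau'',\bt_J)}+\sum_{J'\subset J}\CK_\nu^{(\tau',\bt_{J'})}\otimes\CK_\nu^{(\tau'',\bt_{J\setminus J'})}\Big)\,\partial_e\dot K_\nu(z_v-z_{\rho''}),
\]
with $z_{\rho''}$ integrated out if $\tau''$ is a leaf. All lists here have fewer edges. By \eqref{eq:degree}, the first has degree $\deg\bt-2\sigma+|e|+d_*$, and in each product the two degrees add up to $\deg\bt-2\sigma+|e|$. The induction hypothesis and the two parts of Lemma~\ref{lem:glue} give
\begin{equation}\label{eq:dK}
\|\partial_\nu\CK^{\bt}_\nu\|^*_{\nu,b}\lesssim\nu^{\deg\bt-1}.
\end{equation}

If $p\ge2$, then $\CK^{\bt}_0=0$, because $X^\tau_0$ is deterministic for composite $\tau$. Moreover $\deg\bt>-1+(p-1)d\ge0$, since one entry has $|\tau_i|>-1$ and all have $|\tau_i|>-2\sigma$. If $p=1$ and $\tau_1\notin\CT_-$, again $\CK^{\bt}_0=0$ and $\deg\bt>0$. In both cases we integrate \eqref{eq:dK} over $(0,\mu)$, using \eqref{eq:mono}.

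There remains $\bt=(\tau)$ with $\tau\in\CT_-$. Here $-1<\deg\bt<0$, by \eqref{eq:relevant}, \eqref{eq:degree} and $l(\tau)\ge1$. The counterterm vanishes on $f-\hat f(z_b)$. So Lemma~\ref{lem:loc} and \eqref{eq:dK} give
\[
|\langle\CK^{\bt}_\mu,f-\hat f(z_b)\rangle|\lesssim\|f\|_{\mu,b}\int_0^\mu\nu^{\deg\bt-1}\frac\nu\mu\dd\nu\lesssim\mu^{\deg\bt}\|f\|_{\mu,b}.
\]
By translation invariance, $\langle\CK^{\bt}_\mu,\hat f(z_b)\rangle=|\X|^{-1}\langle\CK^{\bt}_\mu,1\rangle\int\hat f$. The total mass vanishes at $\mu=1$ by \eqref{eq:bphz}. Hence
\[
|\X|^{-1}|\langle\CK^{\bt}_\mu,1\rangle|\lesssim\int_\mu^1\nu^{\deg\bt-1}\dd\nu\lesssim\mu^{\deg\bt},
\]
which completes the induction.
\end{proof}

\subsection{Pathwise bounds}

We return to $N=8$, and we write $\hat X^\tau_\mu$ for the root marginal of $X^\tau_\mu$.

\begin{lemma}\label{lem:kolmogorov}
If $\tau\in\CT$ has a leaf, then $\sup_{j\ge0}2^{j|\tau|}\|\hat X^\tau_{2^{-j}}\|^*_{2^{-j}}$ has bounded moments of all orders.
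\end{lemma}

\begin{proof}
Let $J_\mu$ be the Green function on $\X$ of $\mathcal P_\mu=(1-\mu^{4\sigma}\partial_t^2)^2\prod_{i=1}^d(1-\mu^2\partial_i^2)^2$. It is the periodization of a product of rescaled copies of the $C^2$ function $(1+|s|)e^{-|s|}/4$. For $k\in\{0,1\}^{1+d}$, the function $\mu^{|k|}\partial^kJ_\mu$ is therefore $O(1)$ in $L^1$ and $O(\mu^{-d_*})$ in $L^\infty$.

Apply Lemma~\ref{lem:cumulant} to $p$ copies of $\tau$ and to smooth approximations of $\prod_iJ_\mu(z-z_{\rho_i})$. This test function has norm $O(\mu^{-(p-1)d_*})$. So the $p$-th cumulant of $J_\mu*\hat X^\tau_\mu(z)$ is $O(\mu^{p(|\tau|+\delta)})$ for every $p$. The same bound follows for the $p$-th moment. For even $p$ and the conjugate exponent $p'$,
\[
|\langle\hat X^\tau_\mu,\varphi\rangle|=|\langle J_\mu*J_\mu*\hat X^\tau_\mu,\mathcal P_\mu^2\varphi\rangle|\lesssim\|J_\mu\|_{L^{p'}}\|J_\mu*\hat X^\tau_\mu\|_{L^p}\|\varphi\|_\mu .
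\]
Since $\|J_\mu\|_{L^{p'}}\lesssim\mu^{-d_*/p}$, we obtain $\E[(\mu^{-|\tau|}\|\hat X^\tau_\mu\|^*_\mu)^p]\lesssim\mu^{p\delta-d_*}$. This is summable over dyadic $\mu$ once $p>d_*/\delta$.
\end{proof}

\begin{theorem}\label{thm:noise}
For $\tau\in\CT$ let $Z^\tau=\sup_\mu\mu^{-|\tau|}\|X^\tau_\mu\|^*_\mu$. For all $p\ge1$ and all smooth mollifiers,
\[
\E[(Z^\tau)^p]^{1/p}\lesssim_{p,T}\prod_{i\le l(\tau)}|\psi_i|_{-\delta}.
\]
\end{theorem}

\begin{proof}
By multilinearity we may assume $|\psi_i|_{-\delta}=1$. The case $\tau=\bullet$ is trivial. Leaves are covered by Lemma~\ref{lem:kolmogorov} and \eqref{eq:mono}. For composite $\tau$, Lemma~\ref{lem:glue}.ii gives
\begin{equation}\label{eq:dX}
\|\dot X^\tau_\nu\|^*_\nu\lesssim Z^{\tau'}Z^{\tau''}\nu^{|\tau|-1}.
\end{equation}
If $\tau\notin\CT_-$, then $|\tau|>0$ and $c^\tau=0$, so integration gives $Z^\tau\lesssim Z^{\tau'}Z^{\tau''}$. If $\tau\in\CT_-$, we write
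\[
\langle X^\tau_\mu,f\rangle=\int_0^\mu\langle\dot X^\tau_\nu,f-\hat f(z_\rho)\rangle\dd\nu+\int_{\mu'}^\mu\langle\dot X^\tau_\nu,\hat f(z_\rho)\rangle\dd\nu+\langle\hat X^\tau_{\mu'},\hat f\rangle,
\]
where $\mu'$ is the dyadic number in $(\mu/2,\mu]$. By \eqref{eq:dX}, Lemma~\ref{lem:loc} and $|\tau|>-1$, both integrals are $\lesssim Z^{\tau'}Z^{\tau''}\mu^{|\tau|}\|f\|_\mu$. The last term is controlled by Lemma~\ref{lem:kolmogorov}. The theorem follows by induction and H\"older's inequality.
\end{proof}

\subsection{Renormalization and convergence}

\begin{lemma}\label{lem:parity}
We have $c^\tau_\eps=0$ unless $m(\tau)$ is even and every $\Xi_j$ occurs in $\tau$ an even number of times.
\end{lemma}

\begin{proof}
The law of $\xi^\eps$ is invariant under a change of sign of the $j$-th component. It is also invariant under $x\mapsto-x$, because its covariance is even. We claim that the first operation multiplies $X^\tau_\mu$ by $-1$ for each occurrence of $\Xi_j$, and that the second reflects it and multiplies it by $(-1)^{m-o}$. Suppose this holds for $\tau'$ and $\tau''$. Then it holds for $\dot X^\tau_\nu$, since $\dot K_\nu$ is even in $x$. By \eqref{eq:bphz}, $c^\tau_\eps=0$ whenever one of the signs is $-1$. So the claim holds for $X^\tau_\mu$ as well. It remains to recall that $o=0$ on $\CT_-$.
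\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A tree with $c^\tau_\eps\ne0$ has $m\ge2$ and $l\ge2$ by Lemma~\ref{lem:parity}. Then \eqref{eq:relevant} requires $2H+2\sigma\le2$, that is, $\sigma\le(d+2)/4$. Together with $\sigma>d/2$ this forces $d=1$ and $\sigma\le3/4$. This proves iii.

We have $|\psi^\eps|_{-\delta}\lesssim1$. By Theorem~\ref{thm:noise} and the bounds on the linear solution in Appendix~\ref{app}, \eqref{eq:Z} holds with variables $Z_\eps$ whose moments are bounded in $\eps$. Theorem~\ref{thm:det} gives the global existence of $u^\eps$ and ii.

For a second mollifier $\bar\psi$ we have $|\psi^\eps-\bar\psi^{\bar\eps}|_{-\delta}\lesssim\eps^\delta+\bar\eps^\delta$. Exchanging the mollifiers one leaf at a time and applying Theorem~\ref{thm:noise}, we see that the distance between the two sets of data satisfies $\E[\eta]\lesssim\eps^\delta+\bar\eps^\delta$. By Theorem~\ref{thm:det}, the family $u^\eps$ is Cauchy in probability in $L^\infty([0,T]\times\T^d)$, and its limit does not depend on $\psi$. By the same theorem, $u^\eps-\vartheta^\eps-P_tu_0$ is bounded in probability in $\CC^{2\sigma-1}$, uniformly in $t\le T$. Since $H<2\sigma-1$, interpolation and the convergence of $\vartheta^\eps$ give the convergence in $\CC^\beta$.

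Along $\eps=2^{-j}$, the distances between consecutive data are almost surely summable, and \eqref{eq:Z} holds with one finite $Z$ for all $j$. On this event Theorem~\ref{thm:det} gives convergence for all $u_0$ at once, and the Lipschitz bound passes to the limit.
\end{proof}

\begin{remark}
For $d=1$ and $2/3<\sigma\le3/4$ only trees with $m=l=2$ contribute. Summing over the order in which their three edges are created replaces each $\dot K_\nu$ by $K_1$. Three graphs result. The one with both leaves attached to the lower vertex has mean zero, and the other two give
\[
C_\eps(a)_i=c_\eps\sum_{j,k}\partial_kG_{ij}(a)\big(G_{kj}(a)-G_{jk}(a)\big),\qquad c_\eps=\E[U\,(K_1*U)],\quad U=\partial_xK_1*\xi^{\eps,1}.
\]
Here $G_{ij}$ are the entries of the matrix $G$. This formula is not used below.
\end{remark}

\section{Two counterexamples}\label{sec:examples}

In this section $d=1$, and we drop the superscript $\eps$ on solutions.

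\subsection{Divergence without counterterm}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}.i]
Consider, with zero initial condition,
\[
Lu^1=\partial_xu^2+\xi^{\eps,1},\qquad Lu^2=\xi^{\eps,2},\qquad Lu^3=\sin(u^1)\partial_xu^2+\xi^{\eps,3}.
\]
Up to a Gaussian variable that does not depend on $\eps$, the integral $\int_\T u^3(1,x)\dd x$ equals
\[
Y_\eps=\int_{[0,1]\times\T}\sin(u^1)\,\partial_xu^2\dd z .
\]
The pair $(u^1,u^2)$ is centered Gaussian. The part of $u^1$ driven by $\xi^2$ is $\int_0^t(t-s)\partial_xP_{t-s}\xi^{\eps,2}(s)\dd s$. Hence, for $t\le1$,
\[
\E[u^1(z)^2]\lesssim1+\sum_{k\ne0}\big(|k|^{-2\sigma}+|k|^{2-6\sigma}\big)<\infty
\]
and
\[
\Gamma(z,z')=\E[u^1(z)\partial_xu^2(z')]=\frac1{2\pi}\sum_kk^2|\hat\psi(\eps k)|^2e^{\imath k(x-x')}\int_0^{t\wedge t'}(t-s)e^{-(t+t'-2s)|k|^{2\sigma}}\dd s,
\]
where $\hat\psi$ is the Fourier transform of $\psi$. Let $b_\eps=\sum_{k\ne0}|k|^{2-4\sigma}|\hat\psi(\eps k)|^2$. It tends to infinity because $\sigma\le3/4$. We have $|\Gamma(z,z')|\le b_\eps$ everywhere, and $\Gamma(z,z)\gtrsim t^2b_\eps$. Gaussian integration by parts gives
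\[
\E[Y_\eps]=\int\Gamma(z,z)e^{-\E[u^1(z)^2]/2}\dd z\gtrsim b_\eps,\qquad\E[Y_\eps^2]\lesssim b_\eps^2+\iint\big|\E[\partial_xu^2(z)\partial_xu^2(z')]\big|\dd z\dd z' .
\]
Since $\|\partial_x^2p_s\|_{L^1}\lesssim s^{-1/\sigma}$, the last integral is at most a constant times
\[
\int_0^1\!\!\int_0^1\!\!\int_0^{t\wedge t'}(t+t'-2s)^{-1/\sigma}\dd s\dd t\dd t',
\]
which is finite because $1/\sigma<2$. By the Paley--Zygmund inequality, there is $c>0$ with $\P(|Y_\eps|\ge cb_\eps)\ge c$ for all small $\eps$.
\end{proof}

\subsection{Explosion above the critical growth}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}.ii]
We may assume $\theta<\gamma<2\theta$ and $T\le1$. For $j\ge0$ put
\[
y_j=2^j,\qquad k_j=\lceil y_j^{\gamma/(2\sigma-1)}\rceil,\qquad\lambda_j=k_j^{2\sigma}\simeq y_j^{\gamma/\theta},\qquad h_j=4y_j/\lambda_j .
\]
Then $\sum_jh_j<\infty$ and $1/h_j=o(y_j)$. Choose smooth real functions $a_0,\dots,a_3$ such that
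\[
a_i=2k_j^{2\sigma-1}\quad\text{on }[e^{y_{j-1}},e^{y_{j+2}}]\qquad\text{whenever }j\ge1,\ j\equiv i\bmod4 .
\]
For fixed $i$ these intervals are separated by gaps longer than one. So we can arrange that $a_i$ and all its derivatives are $O((\log(2+|\cdot|))^\gamma)$. For $u=(f_1,f_2,Y)\in\R^2\times\mathbb C^4$, $Y=(Y_0,\dots,Y_3)$, consider
\[
Lf_1=\sqrt{1+|Y|^2}+\xi^\eps,\qquad Lf_2=f_1+\xi^\eps,\qquad LY_i=-\imath\,a_i(f_2)\partial_xY_i+\xi^\eps,
\]
where each real component has its own noise. These coefficients satisfy \eqref{eq:growth}.

The counterterm of this system vanishes. Indeed, $G$ depends only on $f_2$ and acts only within the $Y$-components. So if $\tau\in\CT_-$ and $\Upsilon^\tau\ne0$, every edge with $e=0$ ends in a leaf belonging to $f_2$. The other edges form a chain from the root, which ends in the only leaf belonging to $Y$. By Lemma~\ref{lem:parity}, $c^\tau_\eps=0$.

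Start from $f_2=e^{y_J}$ and zero in all other components, where $J$ is large and $2\sum_{j\ge J}h_j\le T$. Then
\[
f_2(t)=e^{y_J}+\int_0^t(t-s)P_{t-s}\sqrt{1+|Y(s)|^2}\dd s+\Gamma(t),
\]
with a Gaussian field $\Gamma$. There is $C_0$, independent of $\eps$ and $J$, such that $|\Gamma|\le C_0$ on $[0,1]\times\T$ with probability at least $3/4$. Let $\Omega_R$ be the event that this bound holds and that $u$ exists with $|u|\le R$ on $[0,T]\times\T$. It suffices to show that $\P(\Omega_R)\le1/4$ for small $\eps$.

For $j\ge J$ let $T_j$ be the first time at which
\[
\mathsf m(t)=e^{y_J}+\int_0^t\!\!\int_\T\sqrt{1+|Y|^2}\dd x\dd s
\]
reaches $e^{y_j}$, so that $T_J=0$. On $\Omega_R$ we have $\mathsf m(T)<e^{y_{J'}}$ for a deterministic $J'=J'(J,R)$. Hence there is a first $j\in[J,J')$ with $T_{j+1}>T_j+2h_j$, and for this $j$ we have $T_j+2h_j\le T$.

By Appendix~\ref{app}, $e^{-C/t}\le tp_t(x)\le C$ for $t\le1$. At all times in $[T_j+h_j,T_j+2h_j]$ we therefore have, for $J$ large,
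\[
e^{y_{j-1}}\le e^{y_j-C/h_j}-C_0\le f_2\le Ce^{y_{j+1}}+C_0\le e^{y_{j+2}}.
\]
So on this time interval $a_i(f_2)=2k_j^{2\sigma-1}$ everywhere in space, where $i\equiv j\bmod4$. The Fourier coefficient $U(t)=\int_\T Y_i(t,x)e^{-\imath k_jx}\dd x$ then solves
\[
\mathrm dU=\lambda_jU\dd t+\hat\psi(\eps k_j)\dd\mathsf b,
\]
with a complex Brownian motion $\mathsf b$ of fixed variance. Its integral over the interval has modulus at most $\mathsf m(T_j+2h_j)\le e^{2y_j}$.

Take $\eps$ so small that $|\hat\psi(\eps k_j)|\ge1/2$ for $J\le j<J'$. For each such $j$, consider the solution of this linear equation started from $U$ at the stopping time $T_j+h_j$. Given the past, its integral over a time $h_j$ is Gaussian, and the real part has standard deviation $\gtrsim\lambda_j^{-3/2}e^{\lambda_jh_j}=\lambda_j^{-3/2}e^{4y_j}$. Summing over the possible values of $j$, we get
\[
\P(\Omega_R)\lesssim\sum_{j\ge J}\lambda_j^{3/2}e^{-2y_j}.
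\]
So $\P(\Omega_R)\le1/4$ if $J$ is large, and the choice of $J$ does not depend on $R$.
\end{proof}

\appendix

\section{The linear and the regularized equation}\label{app}

\paragraph{Kernel bounds.}
Let $t\in[1/2,1]$. On $\R^d$, the Fourier transform of any space-time derivative of the heat kernel is the sum of a Schwartz function and a compactly supported function $h$ with $|\partial^jh(y)|\lesssim|y|^{2\sigma-|j|}$. The dyadic piece of $h$ at $|y|\simeq2^{-i}$ has inverse Fourier transform $O(2^{-id_*}(1+2^{-i}|x|)^{-d_*-1})$. Summing over $i$, all derivatives of the kernel are $O((1+|x|)^{-d-2\sigma})$. As $2\sigma>1$, this remains integrable after multiplication by $1+|x|$. Scaling and periodization give \eqref{eq:kernel}, and also
\begin{equation}\label{eq:semigroup}
\|\partial^kp_t\|_{L^1(\T^d)}\lesssim_kt^{-|k|/(2\sigma)},\qquad t>0 .
\end{equation}
Let $d=1$ and $t\le1$. The same argument gives $p_t\lesssim t^{-1/(2\sigma)}$, so $tp_t\lesssim1$. The lower bound $tp_t\ge e^{-C/t}$ is explicit for $\sigma=1$. For $\sigma<1$ the kernel on $\R$ at time one is comparable to $(1+|x|)^{-1-2\sigma}$ \cite{BG}, which gives $p_t\gtrsim t$ on $\T$.

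\paragraph{The linear solution.}
Let $L\vartheta^0=\xi$ with $\vartheta^0(0)=0$. Its Fourier modes are Ornstein--Uhlenbeck processes, apart from the Brownian zero mode. The increment of the $k$-th mode over a time $h$ has variance $\lesssim\min\{h,|k|^{-2\sigma}\}$. Gaussian moment bounds, Besov embedding and Kolmogorov's criterion show, as in \cite[Lemma~4.5]{GIP}, that the norms of $\vartheta^0$ in $C([0,T],\CC^\beta)$, $\beta<H$, and in $C^\delta([0,T]\times\T^d)$ have all moments. Hence $\vartheta^\eps=\psi^\eps*\vartheta^0$ converges to $\vartheta^0$ in $C([0,T],\CC^\beta)$, and
\[
\|\vartheta^\eps\|_{C^\delta}\lesssim\|\vartheta^0\|_{C^\delta},\qquad\|\vartheta^\eps-\vartheta^0\|_{L^\infty}\lesssim\eps^\delta\|\vartheta^0\|_{C^\delta}.
\]

\paragraph{The regularized equation.}
Let $G,B\in C^\infty_b$ and let $\zeta$ be a regular noise. Then $\vartheta$ is continuous in time with values in every $C^k(\T^d)$. We understand \eqref{eq:det} in mild form, in the space with norm
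\[
\sup_t\big(\|u(t)\|_{L^\infty}+(t-t_0)^{1/(2\sigma)}\|\nabla u(t)\|_{L^\infty}\big).
\]
By \eqref{eq:semigroup}, on an interval of length $h$ the Picard map has Lipschitz constant $O(h^\theta)$ on bounded sets. This gives a unique local solution for bounded initial data, with $u$ and $\nabla u$ continuous for $t>t_0$. Since $|g|\le C(1+|\nabla u|)$, the singular Gronwall inequality shows that it extends to $[t_0,T]$. The constants here depend on $\zeta$ and on the $c^\tau$; they do not enter the estimates of Section~\ref{sec:pathwise}.

\begin{thebibliography}{FGGR16}

\bibitem[BG60]{BG} R.~M. Blumenthal and R.~K. Getoor. Some theorems on stable processes. \emph{Trans. Amer. Math. Soc.}, 95:263--273, 1960.

\bibitem[CF24]{CF} A.~Chandra and L.~Ferdinand. A flow approach to the generalized KPZ equation. arXiv:2402.03101, 2024.

\bibitem[CFW24]{CFW} A.~Chandra, G.~L. Feltes, and H.~Weber. A priori bounds for the generalised parabolic Anderson model. arXiv:2402.05544, 2024.

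\bibitem[CMW23]{CMW} A.~Chandra, A.~Moinat, and H.~Weber. A priori bounds for the $\Phi^4$ equation in the full sub-critical regime. \emph{Arch. Ration. Mech. Anal.}, 247, 2023.

\bibitem[DGR23]{DGR} P.~Duch, M.~Gubinelli, and P.~Rinaldi. Parabolic stochastic quantisation of the fractional $\Phi^4_3$ model in the full subcritical regime. arXiv:2303.18112, 2023.

\bibitem[Duc21]{Duc} P.~Duch. Flow equation approach to singular stochastic PDEs. arXiv:2109.11380, 2021.

\bibitem[FGGR16]{FGGR} P.~K. Friz, B.~Gess, A.~Gulisashvili, and S.~Riedel. The Jain--Monrad criterion for rough paths and applications to random Fourier series and non-Markovian H\"ormander theory. \emph{Ann. Probab.}, 44(1):684--738, 2016.

\bibitem[GIP15]{GIP} M.~Gubinelli, P.~Imkeller, and N.~Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi}, 3:e6, 2015. arXiv:1210.2684.

\bibitem[GN85]{GN} G.~Gallavotti and F.~Nicol\`o. Renormalization theory in four-dimensional scalar fields (I). \emph{Comm. Math. Phys.}, 100:545--590, 1985.

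\bibitem[Hai11]{Hai11} M.~Hairer. Rough stochastic PDEs. \emph{Comm. Pure Appl. Math.}, 64(11):1547--1585, 2011.

\bibitem[Hai14]{Hai14} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.}, 198(2):269--504, 2014.

\bibitem[HW13]{HW} M.~Hairer and H.~Weber. Rough Burgers-like equations with multiplicative noise. \emph{Probab. Theory Related Fields}, 155:71--126, 2013.

\bibitem[Ji26]{Ji} X.~Ji. A priori estimates for singular fractional stochastic Burgers equations. arXiv:2608.29726, 2026.

\bibitem[KM26]{KM} M.-W. Kuo and K.~Matetski. Space-time fractional stochastic Burgers-type equation. arXiv:2609.20599, 2026.

\bibitem[Kup16]{Kup} A.~Kupiainen. Renormalization group and stochastic PDEs. \emph{Ann. Henri Poincar\'e}, 17:497--535, 2016.

\bibitem[LG25]{LG} N.~Li and X.~Gao. Rough Burger-like SPDEs. arXiv:2505.07342, 2025.

\bibitem[LS59]{LS} V.~P. Leonov and A.~N. Shiryaev. On a method of calculation of semi-invariants. \emph{Theory Probab. Appl.}, 4:319--329, 1959.

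\bibitem[MW20]{MW} A.~Moinat and H.~Weber. Space-time localisation for the dynamic $\Phi^4_3$ model. \emph{Comm. Pure Appl. Math.}, 73:2519--2555, 2020.

\bibitem[Pol84]{Pol} J.~Polchinski. Renormalization and effective Lagrangians. \emph{Nuclear Phys. B}, 231:269--295, 1984.

\bibitem[ZY26]{ZY} S.~Zhang and Z.~Yin. Singular stochastic heat equations with fractional memory. arXiv:2610.23189, 2026.

\end{thebibliography}

\end{document}
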